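\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Level-independent preconditioning of dense SPD matrices\\ and a sharp threshold for the compression tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}
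\maketitle

\begin{abstract}
We study multilevel preconditioners for a dense symmetric positive definite (SPD) matrix $A$ of order $N$ whose scaled off-diagonal blocks have at most $r$ singular values above a tolerance $\tau$. Xia's $l$-level eSIF preconditioner costs $O(N^2)$ to apply and has the condition number bound $1+[(1+\tau^2)^l-1]\kappa(A)$. We remove both $\kappa(A)$ and $l$ from this bound by changing the scheme, and we determine the tolerances for which this is possible. (i) For every $\tau<3/4$ and every fixed $\epsilon>0$, there is a preconditioner $M$ with $A\preceq M\preceq(1+\epsilon)A$ that costs $O(N^2)$ to apply and needs $O(rN\log N)$ storage besides $A$. (ii) It is positive definite unconditionally, and a randomized algorithm constructs it in $O(rN^2\log(N\kappa(A)))$ operations. (iii) For $\tau\ge3/4$, cost $O(N^2)$ gives the condition number $(4(1-\tau))^{-l}e^{o(l)}$. (iv) Among schemes built from products with off-diagonal blocks, finest-level solves, and low-rank corrections, the threshold $3/4$ and the rate in (iii) are optimal. In particular, no such scheme has both cost $O(N^2)$ and a bounded condition number at $\tau=3/4$.
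\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns preconditioners for a dense SPD matrix $A$ of order $N$. An iteration with $A$ already costs about $2N^2$ flops. It is therefore natural to allow $O(N^2)$ flops for the preconditioner and to ask how small a condition number this buys when little extra storage is available.

A successful approach is to scale the off-diagonal blocks before compressing them, as in the structured incomplete factorization (SIF) of Xia and Xin \cite{sif,sif2}. Let $N=2^ln$ and bisect the index set $l$ times. This gives a binary tree whose leaves have size $n$. A node $\nu$ at depth $j$ carries a diagonal block $A_\nu$ of order $N_\nu=N/2^j$. At an inner node we write
\begin{equation}\label{eq:c}
A_\nu=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad
A_{ii}=L_iL_i^T,\qquad C_\nu=L_1^{-1}A_{12}L_2^{-T}.
\end{equation}
All singular values of $C_\nu$ are less than $1$. For $0<\tau<1$, let $\cA_l(r,\tau)$ be the set of SPD matrices with
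\begin{equation}\label{eq:class}
\sigma_{r+1}(C_\nu)\le\tau\quad\text{at every inner node }\nu .
\end{equation}
Every SPD matrix belongs to this set for a suitable $r$. The $r$ leading singular values may be arbitrarily close to $1$, so \eqref{eq:class} places no bound on $\kappa(A)$.

Our starting point is the enhanced SIF (eSIF) preconditioner $\tilde A$ of Xia \cite{esif}. With one level it gives $\kappa(\tilde A^{-1}A)\le1/(1-\tau^2)$. With $l$ levels it costs $O(N^2)$ to apply, and \cite[Section~3]{esif} proves that $\tilde A\succeq A$ and
\begin{equation}\label{eq:xia}
\frac{\|\tilde A-A\|_2}{\|A\|_2}\le(1+\tau^2)^l-1,\qquad
\kappa(\tilde A^{-1}A)\le1+\big[(1+\tau^2)^l-1\big]\kappa(A).
\end{equation}
A related second-order scheme for sparse matrices, with a two-level analysis, is given in \cite{second}. We know of no later improvement of \eqref{eq:xia}.

The estimate \eqref{eq:xia} has two weaknesses. It contains $\kappa(A)$, so it guarantees little unless $\tau$ is of the order of $\kappa(A)^{-1/2}$ or smaller. It also deteriorates with $l$. The first weakness belongs to the method itself, as Example~\ref{ex:esif} shows. Ideally, the one-level bound would hold for any number of levels at cost $O(N^2)$.

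We prove that this can be achieved for every $\tau<3/4$. More precisely, we construct $M$ with
\[
A\preceq M\preceq(1+\epsilon)A
\]
that can be applied in $O(N^2\log(2/\epsilon))$ flops, where the constant depends only on $\tau$ (Theorem~\ref{thm:main}). The choice $\epsilon=\tau^2$ replaces the right-hand sides in \eqref{eq:xia} by $\tau^2$ and $1+\tau^2$. A simpler variant, with the same leading cost as eSIF, removes $\kappa(A)$ for all $\tau<1$ (Theorem~\ref{thm:simple}).

We then show that the restriction $\tau<3/4$ is necessary for a broad class of methods, which we call block schemes (Theorem~\ref{thm:lower}). This class contains eSIF and all of our preconditioners. It permits any order of block operations and any coefficients. For $\tau\ge3/4$, our upper and lower bounds have the same exponential rate in $l$. The lower bound concerns this class only, and it is not a lower bound for arbitrary algorithms.

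The components of the preconditioner are classical. Chebyshev stabilization of a recursion comes from the algebraic multilevel iteration of Axelsson and Vassilevski \cite{amli}, and stabilizing only every $k$ levels is the idea of Vassilevski's hybrid V-cycle \cite{hybrid}. Low-rank corrections inside multilevel preconditioners appear in \cite{mslr,mflr}, and randomized corrections in \cite{nys,dong}. Our contribution to the upper bound is an estimate for a Gauss--Seidel sweep across $k$ levels of \eqref{eq:class}, which yields the right growth rate. The lower bound uses the chain principle from first-order optimization \cite{nesterov,ws}; see \cite{dem} for recent results on linear systems. To our knowledge, the recursive coupling of chains that defeats an arbitrary order of solves is new.

Section~\ref{sec:proto} presents a prototype preconditioner, and Section~\ref{sec:multi} extends it to many levels. Section~\ref{sec:practical} treats construction and storage. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:concl} concludes. Arithmetic is exact throughout, and we use the following notation.
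\begin{itemize}
\item $A\preceq M$ means that $M-A$ is positive semidefinite.
\item $\kappa(M^{-1}A)$ is the ratio of the extreme eigenvalues of $M^{-1}A$.
\item $\langle x,y\rangle_A=x^TAy$, and $\|\cdot\|_A$ is the associated norm.
\item $K=1/(1-\tau)$. The threshold $\tau=3/4$ corresponds to $K=4$.
\end{itemize}

\section{Sweep-and-correction strategy and prototype preconditioner}\label{sec:proto}

We begin by showing why eSIF has to be changed.

\begin{example}\label{ex:esif}
Let $l=n=2$, $r=1$, $0<\tau<\tau'<1$, and $0<\sigma<1$. With $\Sigma=\diag(\tau',\tau)$, put
\[
A_{11}=\begin{pmatrix}I_2&\Sigma\\\Sigma&I_2\end{pmatrix},\qquad
A_{12}=\sigma A_{11}e_4e_1^T,\qquad A_{22}=I_4 .
\]
The scaled block at the root has rank one and norm $\sigma$. Hence $A\in\cA_2(1,\tau)$ and $\kappa(A)\le\frac{(1+\sigma)(1+\tau')}{(1-\sigma)(1-\tau')}$. The eSIF scheme discards only the singular value $\tau$ inside $A_{11}$, so $\tilde A=A+\tau^2e_4e_4^T$. The vector $x$ with blocks $e_4$ and $-e_1$ has $x^TAx=2(1-\sigma)$. Therefore
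\[
\kappa(\tilde A^{-1}A)\ge1+\frac{\tau^2}{2(1-\sigma)},
\]
which grows in proportion to $\kappa(A)$ as $\sigma\to1$.
\end{example}

\begin{remark}\label{rem:hyp}
Condition \eqref{eq:class} concerns the exact blocks, as do the one-level theorems of \cite{esif}. In \eqref{eq:xia}, the tolerance is imposed on blocks $\tilde C_\nu$ scaled by approximate factors. If $A_{ii}\preceq\tilde A_{ii}\preceq(1+\delta)A_{ii}$, then $\sigma_j(\tilde C_\nu)\le\sigma_j(C_\nu)\le(1+\delta)\sigma_j(\tilde C_\nu)$. Thus our hypothesis implies Xia's, and his implies ours with $\tau$ multiplied by the condition number bound in \eqref{eq:xia}.

A tolerance on $\tilde C_\nu$ alone does not exclude arbitrary dense systems. Let $A_0$ be block diagonal, with copies of Example~\ref{ex:esif} for $\sigma=1$, and let the columns of $X$ be a basis of its null space. Let $G$ be any SPD matrix. The eSIF approximations of the blocks of $A_0$ are positive definite. By continuity, eSIF with $r=1$ meets any tolerance above $\tau$ on $A_0+tG$ when $t>0$ is small. Yet $t(A_0+tG)^{-1}\to X(X^TGX)^{-1}X^T$, and $X^TGX$ is an arbitrary SPD matrix of order $N/8$.
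\end{remark}

In the example, an error committed inside a diagonal block meets a direction in which $A$ is nearly singular. There are only a few such directions. We will first perform a sweep and then correct the resulting operator as a whole.

Consider the top $k$ levels of the tree. Let $D_j$ be the block diagonal part of $A$ at depth $j$, so that $D_0=A$. Write $D=D_k$ and $A=D+U+U^T$, where $U$ is strictly block upper triangular. Let $\tilde D\succeq D$ be a block diagonal approximation of $D$. The symmetric block Gauss--Seidel matrix is
\begin{equation}\label{eq:b}
B=(\tilde D+U^T)\tilde D^{-1}(\tilde D+U)=A+(\tilde D-D)+U^T\tilde D^{-1}U\succeq A .
\end{equation}
Applying $B^{-1}$ takes $2^{k+1}-1$ solves with blocks of $\tilde D$ and one product with each of $U$ and $U^T$. Define $R=\min\{r(2^k-1),N\}$ and
\begin{equation}\label{eq:gamma}
\Gamma_k(\delta)=1+\delta K^k+\frac{\tau^2}{1-\tau^2}\bigg(\sum_{j=1}^k2^{(k-j)/2}K^{(j-1)/2}\bigg)^2 .
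\end{equation}
This quantity increases with $k$ and $\delta$.

\begin{lemma}\label{lem:sweep}
Let $A\in\cA_k(r,\tau)$ and $D\preceq\tilde D\preceq(1+\delta)D$. Then at most $R$ eigenvalues of $B^{-1}A$ are smaller than $1/\Gamma_k(\delta)$.
\end{lemma}

\begin{proof}
At a node $\nu$ of depth less than $k$, split the corresponding part $x_\nu$ of a vector $x$ into $x_1,x_2$, and put $y_i=L_i^Tx_i$. Require $y_2$ to be orthogonal to the $r$ leading right singular vectors of $C_\nu$. Over all these nodes, the requirements define a subspace of codimension at most $R$. For $x$ in this subspace, $\|C_\nu y_2\|\le\tau\|y_2\|$. Consequently
\begin{align*}
x_\nu^TA_\nu x_\nu&=\|y_1\|^2+2y_1^TC_\nu y_2+\|y_2\|^2\ge(1-\tau)(\|y_1\|^2+\|y_2\|^2),\\
x_\nu^TA_\nu x_\nu&=\|y_1+C_\nu y_2\|^2+\|y_2\|^2-\|C_\nu y_2\|^2\ge(\tau^{-2}-1)\|C_\nu y_2\|^2 .
\end{align*}
Let $U_j$ collect the blocks $A_{12}$ of the nodes at depth $j-1$, so that $U=U_1+\dots+U_k$. Summing the two inequalities over the nodes at each depth gives
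\[
x^TD_jx\le K^j\|x\|_A^2,\qquad
\|D_j^{-1/2}U_jx\|^2\le\frac{\tau^2}{1-\tau^2}\,x^TD_{j-1}x\le\frac{\tau^2K^{j-1}}{1-\tau^2}\|x\|_A^2 .
\]
Every SPD matrix satisfies $D_{j-1}\preceq2D_j$, so $\tilde D^{-1}\preceq D^{-1}\preceq2^{k-j}D_j^{-1}$. The triangle inequality now bounds $\|\tilde D^{-1/2}Ux\|^2$ by $\|x\|_A^2$ times the last term of \eqref{eq:gamma}. Also $x^T(\tilde D-D)x\le\delta K^k\|x\|_A^2$. By \eqref{eq:b}, $x^TBx\le\Gamma_k(\delta)x^TAx$ on the subspace, and the Courant--Fischer theorem completes the proof.
\end{proof}

To remove the exceptional eigenvalues, choose a matrix $Z$ with $R$ columns and set
\begin{equation}\label{eq:bhat}
S=I-B^{-1}A,\qquad Y=SZ,\qquad\hat B^{-1}=B^{-1}+Y(Z^TAY)^{+}Y^T .
\end{equation}
This is the block form of the symmetric rank-one quasi-Newton update.

\begin{lemma}\label{lem:corr}
For any $Z$, the eigenvalues of $\hat B^{-1}A$ lie in $(0,1]$. If $0<\alpha\le1$ and $\langle B^{-1}Ax,x\rangle_A\ge\alpha\|x\|_A^2$ whenever $Z^TAx=0$, then they lie in $[\alpha,1]$.
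\end{lemma}

\begin{proof}
In the $A$-inner product, $S$ is self-adjoint and $0\le S<I$. Let $\Pi$ be the $A$-orthogonal projector onto the range of $S^{1/2}Z$. Then
\[
\hat S:=I-\hat B^{-1}A=S-SZ(Z^TASZ)^+Z^TAS=S^{1/2}(I-\Pi)S^{1/2}.
\]
Hence $0\le\hat S\le S$ and $\hat SZ=0$. The norm of $\hat S$ is therefore determined by the $A$-orthogonal complement of the range of $Z$. There, $\langle\hat Sx,x\rangle_A\le\langle Sx,x\rangle_A\le(1-\alpha)\|x\|_A^2$.
\end{proof}

Until Section~\ref{sec:practical}, the columns of $Z$ are eigenvectors for the $R$ smallest eigenvalues of $B^{-1}A$. By the two lemmas, the spectrum of $\hat B^{-1}A$ then lies in $[1/\Gamma_k(\delta),1]$.

Finally, choose $\Gamma>1$ and a degree $d\ge1$, and let $T_d$ be the Chebyshev polynomial. The \emph{prototype preconditioner} $M$ is defined by
\begin{equation}\label{eq:m}
M^{-1}A=\phi(\hat B^{-1}A),\qquad
\phi(t)=\frac{T_d(s(0))-T_d(s(t))}{T_d(s(0))+1},\qquad s(t)=\frac{\Gamma+1-2\Gamma t}{\Gamma-1}.
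\end{equation}
Since $\phi(0)=0$, applying $M^{-1}$ takes $d$ applications of $\hat B^{-1}$ and $d-1$ products with $A$. For $d=1$ we have $M=\hat B$.

\begin{theorem}\label{thm:proto}
For any $\tilde D\succeq D$, $Z$, $\Gamma>1$, and $d\ge1$, the matrix $M$ is SPD and $M\succeq A$. If the spectrum of $\hat B^{-1}A$ lies in $[1/\Gamma,1]$, then
\begin{equation}\label{eq:step}
M\preceq(1+\delta')A,\qquad\delta'=\frac1{\sinh^2(d\artanh\Gamma^{-1/2})}\le\frac1{\sinh^2(d/\sqrt\Gamma)} .
\end{equation}
In particular, $\delta'=\Gamma-1$ for $d=1$, and $\delta'=(\Gamma-1)^2/(4\Gamma)$ for $d=2$.
\end{theorem}

\begin{proof}
For $0<t\le1$ we have $-1\le T_d(s(t))<T_d(s(0))$, so $0<\phi(t)\le1$. Together with Lemma~\ref{lem:corr}, this proves the first claim. Put $a=\artanh\Gamma^{-1/2}$, so that $s(0)=\cosh2a$. For $1/\Gamma\le t\le1$ we have $|s(t)|\le1$, and thus
\[
\phi(t)\ge\frac{\cosh2da-1}{\cosh2da+1}=\tanh^2da=\frac1{1+\delta'}.\qedhere
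\]
\end{proof}

For $k=d=1$ and exact diagonal blocks, we recover the one-level eSIF bound $\Gamma_1(0)=1/(1-\tau^2)$. The gain is that an error $\delta$ in the diagonal blocks is amplified by a factor that does not involve $\kappa(A)$.

\section{Multilevel preconditioner}\label{sec:multi}

The \emph{$(k,d)$ scheme} starts from Cholesky factorizations of the leaves and moves up the tree in stages of $k$ levels. Each stage applies the prototype to $A_\nu$, using the preconditioners of the preceding stage as the blocks of $\tilde D$. The last stage, at the root, may cover fewer than $k$ levels and may use a different degree $d_0$. By Theorem~\ref{thm:proto} and induction, $M\succeq A$ holds for every SPD matrix and all parameter choices.

One application of a stage makes
\[
p=d\,(2^{k+1}-1)
\]
calls to the preceding stage. The remaining work is $O(dN_\nu^2)$, because $R\le N_\nu$. The application cost therefore satisfies $\xi(N_\nu)\le p\,\xi(N_\nu/2^k)+O(dN_\nu^2)$, with $\xi(n)=O(n^2)$. For fixed $k$ and $d$, this gives
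\begin{equation}\label{eq:cost}
\xi(N)=O\bigg(d_0N^2\sum_{j=0}^{\lceil l/k\rceil}(p/4^k)^j\bigg).
\end{equation}

\begin{theorem}\label{thm:main}
Let $A\in\cA_l(r,\tau)$. For suitable parameters, the $(k,d)$ scheme has the following properties. The implied constants depend only on $\tau$ and $\eta$.
\begin{enumerate}
\item[(a)] If $\tau<3/4$ and $0<\epsilon\le1$, then $M^{-1}$ can be applied in $O(N^2\log(2/\epsilon))$ flops and $A\preceq M\preceq(1+\epsilon)A$. Accordingly,
\[
\frac{\|M-A\|_2}{\|A\|_2}\le\epsilon,\qquad\kappa(M^{-1}A)\le1+\epsilon .
\]
\item[(b)] If $\tau\ge3/4$ and $\eta>0$, one choice of parameters gives $\kappa(M^{-1}A)\le2$ at cost $O(N^2(\sqrt K/2+\eta)^l)$. Another gives $\kappa(M^{-1}A)=O((K/4+\eta)^l)$ at cost $O(N^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The class $\cA_l(r,\tau)$ grows with $\tau$, so we may assume $\tau\ge1/2$, that is, $K\ge2$. Each term of the sum in \eqref{eq:gamma} is then at most $K^{(k-1)/2}$. Since $\tau^2/(1-\tau^2)\le K$,
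\begin{equation}\label{eq:gbound}
\Gamma_k(\delta)\le(1+\delta+k^2)K^k .
\end{equation}
In every stage take
\begin{equation}\label{eq:param}
\Gamma=4(k+1)^2K^k\ge4\Gamma_k(1),\qquad d=\lceil\sqrt\Gamma\,\rceil\le(2k+3)K^{k/2}.
\end{equation}
The spare factor $4$ will be used in Section~\ref{sec:practical}. If the preceding stage has error $\delta\le1$, then \eqref{eq:step} gives $\delta'\le1/\sinh^21<1$. The leaves have $\delta=0$, so the error is at most $1$ in all stages. Moreover,
\[
p/4^k\le(4k+6)(\sqrt K/2)^k .
\]
If $K<4$, fix $k$ so that the right-hand side is less than $1$. At the root, take $d_0=\lceil\sqrt\Gamma\arsinh\epsilon^{-1/2}\rceil$. Then \eqref{eq:step} and \eqref{eq:cost} give (a). If $K\ge4$, fix $k$ so that the right-hand side is at most $(\sqrt K/2+\eta)^k$, and take $d_0=d$. This gives the first part of (b).

For the second part, take $d_0=d=2^{k-1}$, so that $p<4^k$. In each stage use $\Gamma=\Gamma_k(\delta)$, where $\delta$ is the bound for the preceding stage. Then $\delta'\le\Gamma/d^2$, and \eqref{eq:gbound} gives
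\[
1+\delta'\le\big[1+4(k^2+1)(K/4)^k\big](1+\delta)\le(K/4+\eta)^k(1+\delta)
\]
for a sufficiently large fixed $k$. There are $\lceil l/k\rceil$ stages, which proves the claim.
\end{proof}

The constants in Theorem~\ref{thm:main} become large as $\tau$ approaches $3/4$. Small parameters already give explicit bounds.

\begin{theorem}\label{thm:simple}
Let $A\in\cA_l(r,\tau)$.
\begin{enumerate}
\item[(a)] For every $\tau<1$, the $(1,1)$ scheme satisfies
\[
A\preceq M\preceq(1+\delta_l)A,\qquad\delta_l=\frac\tau{1+\tau}\big[(1-\tau)^{-l}-1\big].
\]
\item[(b)] For $\tau\le1/4$, the $(2,2)$ scheme costs $O(N^2)$ and satisfies $A\preceq M\preceq A/(1-\tau^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), Theorem~\ref{thm:proto} gives the recurrence $\delta_j=\Gamma_1(\delta_{j-1})-1=K\delta_{j-1}+\tau^2/(1-\tau^2)$ with $\delta_0=0$. Its solution is the stated one.

For (b), put $\delta=\tau^2/(1-\tau^2)\le1/15$. Since $K\le4/3$,
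\[
\Gamma_2(\delta)=1+\delta\big[K^2+(\sqrt2+\sqrt K)^2\big]\le1+8.4\,\delta=:\Gamma .
\]
Then $\delta'=17.64\,\delta^2/(1+8.4\,\delta)\le\delta$, so the bound $\delta$ passes from each stage to the next. Finally, $p=14<16$.
\end{proof}

The $(1,1)$ scheme makes three recursive calls and two off-diagonal products per node. These products total at most $4N^2$ flops, as in the two triangular solves of eSIF. When $l\tau$ is small, $\delta_l$ is close to $l\tau^2$, whereas the corresponding term in \eqref{eq:xia} is close to $l\tau^2\kappa(A)$. Table~\ref{tab:compare} summarizes the bounds.

\begin{table}[ht]
\centering
\caption{Condition number bounds on $\cA_l(r,\tau)$ at application cost $O(N^2)$. All of these preconditioners are positive definite unconditionally.}\label{tab:compare}
\medskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}\hline
Scheme&Tolerance&Bound\\\hline
eSIF \cite{esif}&$\tau<1$&$1+[(1+\tau^2)^l-1]\kappa(A)$\\
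Theorem~\ref{thm:simple}(a)&$\tau<1$&$1+\frac\tau{1+\tau}[(1-\tau)^{-l}-1]$\\
Theorem~\ref{thm:simple}(b)&$\tau\le1/4$&$1/(1-\tau^2)$\\
Theorem~\ref{thm:main}(a)&$\tau<3/4$&$1+\epsilon$ for any fixed $\epsilon>0$\\
Theorem~\ref{thm:main}(b)&$3/4\le\tau<1$&$O\big((\frac1{4(1-\tau)}+\eta)^l\big)$ for any fixed $\eta>0$\\\hline
\end{tabular}
\end{table}

\section{Construction and storage}\label{sec:practical}

The blocks $C_\nu$ occur only in the analysis, and exact eigenvectors are not needed either. At each node where a stage is applied, we may use randomized subspace iteration \cite{hmt}:
\begin{equation}\label{eq:z}
Z=(I-B^{-1}A_\nu)^J\Omega,
\end{equation}
where $\Omega$ is an independent $N_\nu\times R$ standard Gaussian matrix. If $R=N_\nu$, we simply take $Z=I$. The inequality $M\succeq A$ holds for every outcome.

\begin{proposition}\label{prop:build}
Let $A\in\cA_l(r,\tau)$ with $\tau<3/4$. Let $\bar\kappa\ge\kappa(A)$ and $0<\gamma<1$. Use the parameters \eqref{eq:param} and the matrices \eqref{eq:z}, with $J=\lceil c\log(N\bar\kappa/\gamma)\rceil$ for a suitable $c=c(\tau)$. Then Theorem~\ref{thm:main}(a) holds with probability at least $1-\gamma$. The construction cost and the storage besides $A$ are, respectively,
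\[
O\big(rN^2\log(N\bar\kappa/\gamma)+n^2N\big)\qquad\text{and}\qquad O(rlN+nN).
\]
\end{proposition}

\begin{proof}
Condition on the preceding stages and suppose that they have error at most $1$. Write $A$ for $A_\nu$, whose condition number is also at most $\bar\kappa$. Let $(Q_1,Q_2)$ be an $A$-orthonormal eigenbasis of $B^{-1}A$, where $Q_1$ belongs to the $R$ smallest eigenvalues. Let $\Lambda_1,\Lambda_2$ be the corresponding diagonal matrices of eigenvalues. By Lemma~\ref{lem:sweep} and \eqref{eq:param}, $\Lambda_2\succeq\alpha I$ with $\alpha=4/\Gamma$.

Put $\Omega_i=Q_i^TA\Omega$. The singular values of $Q_i^TA$ lie between the extreme eigenvalues of $A^{1/2}$. Hence
\[
\|\Omega_1^{-1}\|_2\|\Omega_2\|_2\le\sqrt{\bar\kappa}\,\|G^{-1}\|_2\|\Omega\|_F
\]
for an $R\times R$ standard Gaussian matrix $G$. Each row of $G^{-1}$ has norm $1/|g|$ for a standard normal variable $g$, so $\mathbb P(\|G^{-1}\|_2>t)\le R^{3/2}/t$. Markov's inequality gives $\mathbb P(\|\Omega\|_F>t)\le N/t$. Except with probability $\gamma/N$, we therefore have
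\[
\|\Omega_1^{-1}\|_2\|\Omega_2\|_2\le\beta:=4N^{9/2}\sqrt{\bar\kappa}/\gamma^2 .
\]

Let $x=Q_1a+Q_2b$ satisfy $\|x\|_A=1$ and $Z^TAx=0$. Then $\Omega_1^T(I-\Lambda_1)^Ja=-\Omega_2^T(I-\Lambda_2)^Jb$, so $\|(I-\Lambda_1)^Ja\|\le\beta(1-\alpha)^J$. The part of $a$ that belongs to eigenvalues below $\alpha/2$ thus has norm at most
\[
\beta\Big(\frac{1-\alpha}{1-\alpha/2}\Big)^J\le\beta e^{-J\alpha/2}\le\frac1{\sqrt2}
\]
if $c$ is large enough. It follows that $\langle B^{-1}Ax,x\rangle_A\ge\alpha/4=1/\Gamma$. By Lemma~\ref{lem:corr}, the stage satisfies \eqref{eq:step}. A union bound over the fewer than $N$ inner nodes gives the probability estimate.

A node needs $O(RJ)$ applications of $B^{-1}$ and $A_\nu$, each of cost $O(N_\nu^2)$, and $O(R^2N_\nu)$ further flops. It stores $O(RN_\nu)$ numbers. Now use $R=O(r)$, $\sum_\nu N_\nu^2\le2N^2$, and $\sum_\nu N_\nu\le(l+1)N$. The terms involving $n$ account for the leaves.
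\end{proof}

For leaves of size $O(r)$, the storage is $O(rN\log N)$, as for eSIF. The construction cost exceeds the count $O(rN^2)$ in \cite{esif} by a logarithmic factor. That count is for randomized compression, while the proof of \eqref{eq:xia} assumes exact truncated SVDs. Proposition~\ref{prop:build} includes the effect of the randomized step in the guarantee.

\section{Optimality of the threshold}\label{sec:lower}

We now ask whether a different arrangement of block operations could pass $\tau=3/4$. Throughout this section,
\[
\tfrac12\le\tau<1,\qquad\rho=2\sqrt K\ge2\sqrt2 .
\]
Let $V_\nu$ be the coordinate subspace of a node $\nu$. For a leaf $i$, let $P_i$ be the $A$-orthogonal projector onto $V_i$. Thus $P_iA^{-1}b$ is the result of a leaf solve with the $i$th part of $b$. Likewise, $P_ix$ is the result of a leaf solve with the $i$th part of $Ax$.

\begin{definition}
A \emph{block scheme} for $A$ consists of a subspace $\cY$ of stored vectors and a list $\nu_1,\dots,\nu_p$ of inner nodes. Both may depend on $A$ in any way. Given $b$, let $\cK_0(b)$ be spanned by the vectors $P_iA^{-1}b$ and the leaf components of the vectors in $\cY$. If $\nu',\nu''$ are the children of $\nu_s$, put
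\[
\cK_s(b)=\cK_{s-1}(b)+\sum_{i\text{ below }\nu'}P_i\big(\cK_{s-1}(b)\cap V_{\nu''}\big)+\sum_{i\text{ below }\nu''}P_i\big(\cK_{s-1}(b)\cap V_{\nu'}\big),
\]
where a leaf counts as lying below itself. The scheme \emph{realizes} an SPD matrix $M$ if $M^{-1}b\in\cK_p(b)$ for all $b$. Its \emph{cost} is $\xi=\sum_sN_{\nu_s}^2/2$.
\end{definition}

Each entry of the list represents one product with an off-diagonal block and is charged the flops of one dense product. Leaf solves, linear combinations, restrictions to blocks, inner products, and the construction are free. To see that a method is a block scheme, list its off-diagonal products and check two properties by induction. Every vector that it multiplies by a block of $A$, or returns, lies in $\cK_s(b)$. Every vector to which it applies a leaf solve has its solution in $\cK_s(b)$. This holds for eSIF and for the schemes of Section~\ref{sec:multi}, with $\dim\cY\le r2^l$.

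\begin{theorem}\label{thm:lower}
Let $1/2\le\tau<1$, $l\ge1$, and $R_0\ge0$. There are an order $N$ and a matrix $A\in\cA_l(0,\tau)$ with the following property. If a block scheme of cost $\xi$ with $\dim\cY\le R_0$ realizes $M$, then
\begin{equation}\label{eq:lower}
\Big(1+\frac{2\xi}{N^2}\Big)\sqrt{\kappa(M^{-1}A)}\ \ge\ \frac1{13+2\sqrt K}\sum_{k=1}^l\Big(\frac{\sqrt K}2\Big)^k .
\end{equation}
\end{theorem}

At $\tau=3/4$, the right-hand side is $l/17$. For larger $\tau$, it grows like $(\sqrt K/2)^l$. Hence \emph{block schemes achieve cost $O(N^2)$ and a bounded condition number, uniformly on $\cA_l(r,\tau)$ for all $l$ and $N$, if and only if $\tau<3/4$.} Both exponential rates in Theorem~\ref{thm:main}(b) are also optimal.

The proof builds a hard problem for a node from hard problems for its two children. The successive errors in each child form a chain. We couple the two chains at points that are reached at the same time, so that progress in one child gives no advance information about the other. The next lemma shows that such a coupling can slow the logarithmic error reduction by the factor $\rho$, in whatever order the children are visited.

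\subsection{Coupling two chains}

A \emph{staircase} is a sequence of points $\gamma_t=(\gamma_t^1,\gamma_t^2)$, $0\le t\le m$, with $\gamma_0=(0,0)$, in which step $t$ increases exactly one coordinate by some $\theta_t>0$. Put $\ell=\sum_t\theta_t$ and $h=\max_t\theta_t$, with $h=0$ if $m=0$. It is convenient to set $\gamma_{m+1}=\gamma_m$. Let $\cG_i$ be the set of values of the $i$th coordinate, and define
\[
Q_i=\Big[\big(e^{-|c-c'|}\big)_{c,c'\in\cG_i}\Big]^{-1},\qquad Q=\diag(Q_1,Q_2).
\]
For a vector $y=(y^1,y^2)$ indexed by the disjoint union of $\cG_1$ and $\cG_2$, write $y_t^i=y^i(\gamma_t^i)$. Let $o$ and $o'$ be the first and last points of $\cG_1$.

\begin{lemma}\label{lem:chains}
There are weights $\omega_t>0$ such that the symmetric matrix $W$ given by $y^TWy=2\sum_{t=0}^{m+1}\omega_ty_t^1y_t^2$ satisfies $-Q\preceq W\preceq Q$, and $H=(Q-\tau W)^{-1}$ satisfies
\[
\frac{H_{oo'}}{\sqrt{H_{oo}H_{o'o'}}}\ge\exp\Big(-\frac{e^h(\ell+19)}\rho\Big).
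\]
\end{lemma}

\begin{proof}
The inverse of the exponential kernel is tridiagonal. Explicitly,
\begin{equation}\label{eq:q}
(y^i)^TQ_iy^i=\frac{(y_0^i)^2+(y_m^i)^2}2+\sum_t\frac{\cosh\theta_t\,[(y_{t-1}^i)^2+(y_t^i)^2]-2y_{t-1}^iy_t^i}{2\sinh\theta_t},
\end{equation}
where the sum runs over the steps that move coordinate $i$.

\emph{The weights.} Put $\pi_0=\pi_{m+1}=1$ and $\pi_t=\theta_t$ for $1\le t\le m$. Let $z^i>0$ minimize the strictly convex function $\frac12(z^i)^TQ_iz^i-\sum_t\pi_t\log z_t^i$. A minimizer exists because every point of $\cG_i$ occurs in the sum. It satisfies
\begin{equation}\label{eq:el}
(Q_iz^i)(c)=\sum_{t:\,\gamma_t^i=c}\pi_t/z_t^i .
\end{equation}
Define $\omega_t=\pi_t/(z_t^1z_t^2)$. Then $Qz=Wz$. The nonnegative matrix $Q^{-1}W$ has the positive eigenvector $z$ with eigenvalue $1$, so its spectral radius is $1$. Hence $-Q\preceq W\preceq Q$. The matrix $F=Q-\tau W$ is SPD and irreducible, with nonpositive off-diagonal entries. Its inverse $H$ is therefore entrywise positive. Also,
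\begin{equation}\label{eq:energy}
z^TFz=2(1-\tau)(\ell+2).
\end{equation}

\emph{Reduction to a flow.} Form a network on the disjoint union of $\cG_1$ and $\cG_2$. A step $t$ that moves coordinate $i$ gives an edge in $\cG_i$ of conductance $z_{t-1}^iz_t^i/(2\sinh\theta_t)$. Each $t=0,\dots,m+1$ gives a rung between $\gamma_t^1$ and $\gamma_t^2$ of conductance $\tau\omega_tz_t^1z_t^2=\tau\pi_t$. Denote the conductances by $c_e$, and the difference of a function $f$ along an edge by $\nabla_ef$.

Let $y$ be any column of $H$, and put $f=\log(y/z)$. Since $Fy\ge0$, expansion gives
\[
0\le\sum_v\frac{z(v)^2(Fy)(v)}{y(v)}=z^TFz-\sum_ec_e(2\cosh\nabla_ef-2)\le z^TFz-\sum_ec_e(\nabla_ef)^2 .
\]
This is a discrete form of Moser's logarithmic estimate \cite{moser}. Let $(j_e)$ be a unit flow from $o$ to $o'$, with energy $\mathcal E=\sum_ej_e^2/c_e$. By the Cauchy--Schwarz inequality, $|f(o)-f(o')|\le(z^TFz\,\mathcal E)^{1/2}$. Applying this to the columns $o$ and $o'$ and subtracting, we obtain
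\begin{equation}\label{eq:flow}
\log\frac{\sqrt{H_{oo}H_{o'o'}}}{H_{oo'}}\le(z^TFz\,\mathcal E)^{1/2}.
\end{equation}

\emph{An estimate for $z$.} Put $\zeta_t=z_t^1+z_t^2$. If step $t$ moves coordinate $i$, put $\Delta_t=\log(z_t^i/z_{t-1}^i)$. By \eqref{eq:el}, $z^i$ is a nonnegative combination of the functions $e^{-|\cdot-c|}$, so $|\Delta_t|\le\theta_t$. Let $\mathcal D=\sum_{t=1}^m\Delta_t^2/\theta_t$. Multiply \eqref{eq:el} by $1/z^i(c)$, sum over $c$ and $i$, and use the bilinear form of \eqref{eq:q}. The result is
\[
\sum_{t=0}^{m+1}\pi_t\big[(z_t^1)^{-2}+(z_t^2)^{-2}\big]=2+\sum_{t=1}^m\frac{\cosh\theta_t-\cosh\Delta_t}{\sinh\theta_t}\le2+\frac{\ell-\mathcal D}2 .
\]
The inequality uses $\cosh\theta-\cosh\Delta\le(\theta^2-\Delta^2)\sinh\theta/(2\theta)$, which follows from the convexity of $u\mapsto\cosh\sqrt u$. The bracket on the left is at least $8/\zeta_t^2$. Thus
\begin{equation}\label{eq:zeta}
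\sum_{t=1}^m\frac{\theta_t}{\zeta_t^2}\le\frac14+\frac{\ell-\mathcal D}{16}.
\end{equation}

\emph{The flow.} We route the flow so that, after rung $t\le m$, the amount $z_t^i/\zeta_t$ is at the point $\gamma_t^i$ of $\cG_i$. Rung $0$ creates the initial split, and rung $m+1$ returns everything to $o'$. These two rungs contribute at most $2/\tau\le4$ to $\mathcal E$.

If step $t$ moves coordinate $i$, its edge carries $z_{t-1}^i/\zeta_{t-1}$. The ratio $\zeta_t/\zeta_{t-1}$ lies between $1$ and $e^{\Delta_t}$, so this edge contributes
\[
\frac{2e^{-\Delta_t}\sinh\theta_t}{\zeta_{t-1}^2}\le\frac{2e^{|\Delta_t|}\sinh\theta_t}{\zeta_t^2}\le\frac{2e^{2h}\theta_t}{\zeta_t^2}.
\]
The function $u\mapsto e^u/(1+e^u)$ has slope at most $1/4$, so rung $t$ carries at most $|\Delta_t|/4$. It contributes at most $\Delta_t^2/(16\tau\theta_t)\le\Delta_t^2/(8\theta_t)$. With \eqref{eq:zeta}, the terms in $\mathcal D$ cancel in the bound:
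\[
\mathcal E\le e^{2h}\Big(\frac12+\frac{\ell-\mathcal D}8\Big)+\frac{\mathcal D}8+4\le e^{2h}\,\frac{\ell+36}8 .
\]
Insert this and \eqref{eq:energy} into \eqref{eq:flow}. Since $(\ell+2)(\ell+36)\le(\ell+19)^2$ and $\sqrt{1-\tau}/2=1/\rho$, the lemma follows.
\end{proof}

\subsection{A hard problem for any order of solves}

A \emph{configuration of depth $k$} is a finite-dimensional Euclidean space $\cH=V_1+\dots+V_{2^k}$, with subspaces indexed by the leaves of a binary tree, such that
\begin{equation}\label{eq:angle}
|\langle x',x''\rangle|\le\tau\|x'\|\|x''\|\qquad(x'\in V_{\nu'},\ x''\in V_{\nu''})
\end{equation}
for all siblings $\nu',\nu''$. Here $V_\nu$ is the sum of the leaf spaces below $\nu$. The sum of the leaf spaces is direct, and \eqref{eq:angle} says that $\sigma_1(C_\nu)\le\tau$ for the Gram matrix of their bases. Let $P_i$ be the orthogonal projector onto $V_i$. For a word $w=i_1\cdots i_q$ in the leaves and a vector $x^*$, define
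\begin{equation}\label{eq:x}
X_0=\{0\},\qquad X_s=X_{s-1}+P_{i_s}(X_{s-1}+\R x^*).
\end{equation}
The space $X_q$ contains everything that solves in the order $w$ can produce.

\begin{lemma}\label{lem:word}
For every $k\ge1$ and every word $w$ of length $q$ in $2^k$ letters, there are a configuration of depth $k$ and a unit vector $x^*$ such that
\[
\dist(x^*,X_q)\ge\exp\big(-23-\rho^{1-k}q\log4\big).
\]
\end{lemma}

\begin{proof}
Let $k=1$. Equip $\R^{q+2}$ with the inner product whose matrix is the inverse of $(4^{-|i-j|})_{i,j=0}^{q+1}$. Let $V_1$ and $V_2$ consist of the even and the odd coordinates. The matrix is a multiple of a tridiagonal matrix with diagonal entries at least $1$ and off-diagonal entries $-1/4$. Hence \eqref{eq:angle} holds with $1/2\le\tau$. Let $x^*$ represent the coordinate functional $x\mapsto x_0$. By induction, $X_s$ is supported on the coordinates $0,\dots,s-1$. The functional $x\mapsto x_q$ has norm $1$, vanishes on $X_q$, and equals $4^{-q}$ at $x^*$. This proves the case $k=1$.

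Let $k>1$. Split $w$ into the two subwords that belong to the children of the root. For $i=1,2$, let $\cH_i$ and $x_i^*$ be given by the induction hypothesis for these subwords. Index their spaces \eqref{eq:x} by the position $s$ in $w$, and call them $X_s^i$. They do not change at the letters of the other child. Let $u_s^i$ be the component of $x_i^*$ orthogonal to $X_s^i$, and define $c_s^i=-\log\|u_s^i\|$. Then
\begin{equation}\label{eq:ell}
\ell:=c_q^1+c_q^2\le46+\rho^{2-k}q\log4 .
\end{equation}
As $s$ increases, only one coordinate of $(c_s^1,c_s^2)$ increases at a time. Discard the repeated points and subdivide the steps to obtain a staircase $(\gamma_t)$ with arbitrarily small $h$.

\emph{Vectors along the chains.} The increments $u_{s-1}^i-u_s^i$ lie in $X_s^i$ and are orthogonal to $X_{s-1}^i$. For each nonzero increment, enlarge $\cH_i$ by a new orthogonal summand $N_s$ and add this summand to the leaf space $V_{i_s}$. This preserves \eqref{eq:angle}. Take $N_s$ large enough that the increment can be written as a sum of mutually orthogonal vectors in $\R(u_{s-1}^i-u_s^i)\oplus N_s$. We use one vector for each interval $[c,c']$ into which $\cG_i$ divides $[c_{s-1}^i,c_s^i]$, and give it the squared norm $e^{-2c}-e^{-2c'}$.

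For $c\in\cG_i$, subtract from $x_i^*$ the vectors belonging to the intervals to the left of $c$. Multiply the result by $e^c$ and call it $v^i(c)$. Then $v^i(0)=x_i^*$ and $\langle v^i(c),v^i(c')\rangle=e^{-|c-c'|}$. Let $\tilde X_s^i$ be the sum of $X_s^i$ and those $N_{s'}\subset\cH_i$ with $s'\le s$. By construction,
\begin{align}
v^i(c)&\in\tilde X_s^i+\R x_i^*&&\text{if }c\le c_s^i,\label{eq:pa}\\
v^i(c)&\perp\tilde X_s^i&&\text{if }c\ge c_s^i,\label{eq:pb}\\
P_{i_s}^{(i)}(\tilde X_{s-1}^i+\R x_i^*)&\subset\tilde X_s^i&&\text{if $i_s$ belongs to child $i$},\label{eq:pc}
\end{align}
where $P^{(i)}_j$ denotes the projector onto $V_j$ in the enlarged space $\cH_i$.

\emph{The coupled space.} Take the weights from Lemma~\ref{lem:chains}. On $\cH=\cH_1\oplus\cH_2$, define
\[
\|(x_1,x_2)\|^2=\|x_1\|^2+\|x_2\|^2-\tau\,y^TWy,\qquad y^i(c)=\langle x_i,v^i(c)\rangle .
\]
The squared norm of the projection of $x_i$ onto the span of the $v^i(c)$ is $(y^i)^TQ_iy^i$. Hence $|y^TWy|\le y^TQy\le\|x_1\|^2+\|x_2\|^2$. It follows that the new form is positive definite, and by homogeneity it satisfies \eqref{eq:angle} at the root. The inner products within the children are unchanged, so $\cH$ is a configuration of depth $k$.

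On the span of all the $v^i(c)$, the new form is $y^T(Q-\tau W)y$. The complement of this span, defined by $y=0$, remains orthogonal to it. Thus the vectors that represent the functionals $y^i(c)$ have Gram matrix $H$. Let $x^*$ represent $y^1(0)$; we normalize it at the end.

We claim that the spaces \eqref{eq:x} for $\cH$ satisfy $X_s\subset\tilde X_s^1\oplus\tilde X_s^2$. Suppose this holds for $s-1$, and let $j=i_s$ belong to child $1$. Then $P_jx^*=P_j^{(1)}x_1^*\in\tilde X_s^1$. For $x=(x_1,x_2)\in X_{s-1}$,
\[
P_jx=P_j^{(1)}\Big(x_1-\tau\sum_t\omega_t\langle x_2,v^2(\gamma_t^2)\rangle\,v^1(\gamma_t^1)\Big).
\]
By \eqref{eq:pb}, a nonzero term in the sum has $\gamma_t^2<c_{s-1}^2$. The point $\gamma_t$ then precedes $(c_{s-1}^1,c_{s-1}^2)$ on the staircase, so $\gamma_t^1\le c_{s-1}^1$. Now \eqref{eq:pa} and \eqref{eq:pc} give $P_jx\in\tilde X_s^1$. If $j$ belongs to child $2$, the argument is symmetric, except that $P_jx^*=0$. This proves the claim.

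By \eqref{eq:pb}, the functional $y^1(c_q^1)$ vanishes on $X_q$. Therefore
\[
\frac{\dist(x^*,X_q)}{\|x^*\|}\ge\frac{H_{oo'}}{\sqrt{H_{oo}H_{o'o'}}}\ge\exp\Big(-\frac{e^h(\ell+19)}\rho\Big).
\]
By \eqref{eq:ell}, $(\ell+19)/\rho\le65/\rho+\rho^{1-k}q\log4$. Since $65/\rho\le65/(2\sqrt2)<23$, a sufficiently small $h$ completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

For every $k=1,\dots,l$ and every word $w$ in $2^k$ letters of length at most $\rho^k$, let $\cH_{k,w}$ be the configuration from Lemma~\ref{lem:word}. Regard it as a configuration of depth $l$ by assigning each of its subspaces to the leftmost leaf below the corresponding node of depth $k$. Choose an integer $\mu>R_0\max_{k,w}\dim\cH_{k,w}$, and form the orthogonal sum of the spaces $\cH_{k,w}\otimes\R^\mu$. Add further orthogonal coordinates to make the leaf dimensions equal. The Gram matrix of bases of the leaf spaces is a matrix $A\in\cA_l(0,\tau)$.

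Suppose that a block scheme with $\dim\cY\le R_0$ realizes $M$. Put $\kappa=\kappa(M^{-1}A)$ and $J=\lceil(12+\rho)\sqrt\kappa\,\rceil$. Let $n_j$ be the number of entries of depth $j$ in its list, and fix $k$. Let $w_0$ list all the nodes of depth $k$. If $\nu_s$ has depth less than $k$, let $w_s$ list the nodes of depth $k$ below $\nu_s$. Otherwise let $w_s$ be empty. The word $w=(w_0w_1\cdots w_p)^J$ has length $Jq_k$, where
\[
q_k=2^k+\sum_{j<k}n_j2^{k-j}.
\]

We claim that $Jq_k>\rho^k$. If not, $\cH_{k,w}\otimes\R^\mu$ is one of the summands. By the choice of $\mu$, there is a unit vector $a\in\R^\mu$ such that $\cH_{k,w}\otimes a$ is $A$-orthogonal to $\cY$. Identify this subspace with $\cH_{k,w}$, and let $\Pi$ be the $A$-orthogonal projector onto it. The projector $\Pi$ commutes with every $P_i$ and with restriction to every leaf. In particular, it annihilates the leaf components of $\cY$.

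Let $x^*\in\cH_{k,w}$ be the unit vector of Lemma~\ref{lem:word}. Run $J$ steps of the conjugate gradient method on $Ax=b:=Ax^*$ with preconditioner $M$, starting from $x_0=0$. Each iterate $x_{j+1}$ lies in the span of the vectors $M^{-1}(b-Ax_i)$ with $i\le j$.

Suppose that $\Pi x_j$ lies in the space \eqref{eq:x} reached after $j$ periods of $w$. Then $\Pi\cK_0(b-Ax_j)$ lies in the space reached after the next $w_0$. An entry $\nu_s$ of depth less than $k$ is accounted for by the letters of $w_s$. An entry of depth at least $k$ adds nothing after projection, because $\Pi$ vanishes on the subspace of one of its two children. By induction, $\Pi x_J\in X_{Jq_k}$. Lemma~\ref{lem:word} and the standard error bound for conjugate gradients now give
\[
e^{-23-\rho\log4}\le\|x^*-\Pi x_J\|_A\le\|x^*-x_J\|_A\le2e^{-2J/\sqrt\kappa}\le2e^{-24-2\rho},
\]
which is false. This proves the claim.

Since $J\le(13+\rho)\sqrt\kappa$, we obtain $q_k\sqrt\kappa\ge\rho^k/(13+\rho)$ for every $k$. Finally, $\xi=\frac12N^2\sum_jn_j4^{-j}$, so
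\[
\sum_{k=1}^l4^{-k}q_k\le1+\sum_jn_j2^{-j}\sum_{k>j}2^{-k}=1+\frac{2\xi}{N^2}.
\]
Multiplying the bounds for $q_k$ by $4^{-k}$ and summing over $k$ gives \eqref{eq:lower}.\qed

\section{Conclusions}\label{sec:concl}

A low-rank correction applied after the sweep removes the dependence of the multilevel eSIF bound on $\kappa(A)$. Chebyshev stabilization across several levels also removes the dependence on $l$. The result is a preconditioner with condition number $1+\epsilon$, quadratic application cost, and nearly linear extra storage for every tolerance below $3/4$. For block schemes this range is exact, and the optimal exponential rate beyond it has been determined.

Two limitations should be kept in mind. First, the hard matrices of Section~\ref{sec:lower} have very large leaves, and the order of operations in a block scheme does not depend on the right-hand side. The theorem does not cover methods that choose a new order for each right-hand side, or methods that operate on $A$ in other ways. Nor does it separately address the case of leaves of size $O(r)$. Second, we report no numerical experiments and no rounding error analysis. The $(1,1)$ and $(2,2)$ schemes are the natural candidates for such a study.

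\end{document}
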